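\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Oinf}{\mathcal{O}_\infty}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hom}{\operatorname{Hom}}
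\newcommand{\rank}{\operatorname{rank}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\id}{\operatorname{id}}

\title[Existence of anomalous actions]{Existence of anomalous actions through matrix factorisations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that an anomalous action of a countable group on any separable C$^*$-algebra yields a matrix factorisation of its anomaly on $K$-theory, up to an error of order two. For finite groups it follows that twice the Euler characteristic of the algebra annihilates the anomaly. We determine the anomalies of $K$-trivial actions of all finite groups on rotation algebras, and of elementary abelian groups on noncommutative tori and on UCT Kirchberg algebras with finitely generated free $K$-theory. We also prove that the existence problem for finite groups on UCT Kirchberg algebras is invariant under Galois conjugation of the anomaly.
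\end{abstract}
\maketitle

\section*{Introduction}

By the work of Connes, Vaughan Jones and Ocneanu, a faithful $G$-kernel of a countable amenable group on the hyperfinite II$_1$ factor is determined by its \emph{anomaly} in $H^3(G,\T)$, and every anomaly occurs (\cite{Co,VJ79,VJ80,Oc}). Neither statement survives unchanged for C$^*$-algebras. Under the Rokhlin property, finite group kernels are now well understood. Gir\'on Pacheco classified them on $M_{|G|^\infty}$-stable Kirchberg and TAF algebras in the UCT class by their anomaly and their action on $K$-theory (\cite{GP}). Gir\'on Pacheco and Szab\'o removed the stability assumption, and showed that the modules which occur on Kirchberg algebras do not depend on the anomaly (\cite{GS}).

Without the Rokhlin property, the anomaly and the $K$-theory constrain each other, and it is not known which pairs occur. Corey Jones began the study of this existence problem in \cite{CJ}. Obstructions were found by Evington and Gir\'on Pacheco (\cite{EG}) and by Izumi (\cite{Iz23}), and were put in a homotopical framework in \cite{GIP}. Their main applications are to algebras with $K_1=0$ and $K_0$ of rank at most one, such as the Jiang--Su algebra $\mathcal Z$, UHF algebras and Cuntz algebras. In the other direction, Kitamura has realised many modules on Kirchberg algebras (\cite{Ki}), and Evans and Corey Jones have built actions of fusion categories on noncommutative tori (\cite{EJ}).

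Our first result relates the anomaly to $K$-theory with no assumption on the action and none on the algebra beyond separability. Let $\delta\colon H^3(G,\T)\to H^4(G,\z)$ be the Bockstein map. For $w\in H^4(G,\z)$ and a $G$-module $P$, let $w\cdot 1_P\in\Ext^4_{\z G}(P,P)$ be multiplication by $w$.

\begin{introthm}[cf.\ Theorem \ref{thm:fact}]\label{A}
Let a countable group $G$ act on a separable C$^*$-algebra $A$ with anomaly $\omega$, and put $K_i=K_i(A)$. There are classes
\[
d_0\in\Ext^2_{\z G}(K_0,K_1),\qquad d_1\in\Ext^2_{\z G}(K_1,K_0)
\]
such that the identities
\[
d_1d_0=\delta\omega\cdot 1_{K_0},\qquad d_0d_1=\delta\omega\cdot 1_{K_1}
\]
hold after multiplication by $2$. They hold as they stand if $G$ is finite of odd order, or if $G$ acts trivially on $K$-theory.
\end{introthm}

Such a pair $(d_0,d_1)$ is a matrix factorisation in the sense of Eisenbud (\cite{Ei}). When $K_1=0$ it recovers the finite group obstructions of \cite{EG,Iz23} for the algebras named above (see Remark \ref{rem:known}). Taking traces gives a numerical obstruction that does not refer to the action on $K$-theory.

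\begin{introthm}[cf.\ Theorem \ref{thm:euler}]\label{B}
Let $A$ be a separable C$^*$-algebra with finitely generated $K$-theory, and put $\chi(A)=\rank K_0(A)-\rank K_1(A)$. If a finite group acts on $A$ with anomaly $\omega$, then the order of $\omega$ divides $2\chi(A)$.
\end{introthm}

For cyclic groups of odd order this is the only obstruction on stable UCT Kirchberg algebras with finitely generated free $K$-theory, and on reduced C$^*$-algebras of free groups of finite rank (Corollary \ref{cor:cyclic}).

Call an action \emph{$K$-trivial} if it is trivial on $K$-theory. For finite $G$, the \emph{strength} $s(\omega)$ is the least $s$ such that $\delta\omega$ is a sum of $s$ products of two classes in $H^2(G,\z)$. It is $\infty$ if there is no such $s$.

\begin{introthm}[cf.\ Theorems \ref{thm:strength} and \ref{thm:clifford}]\label{C}
Let $G$ be a finite group and $\omega\in H^3(G,\T)$.
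\begin{enumerate}[(i)]
\item A rotation algebra has a $K$-trivial action with anomaly $\omega$ if and only if $s(\omega)\le 2$.
\item Suppose that $G$ is elementary abelian and $\omega\neq0$. Let $A$ be a noncommutative torus, or a UCT Kirchberg algebra whose $K$-theory is non-zero, finitely generated and free. Then $A$ has a $K$-trivial action with anomaly $\omega$ if and only if $s(\omega)<\infty$ and
\[
\rank K_0(A)=\rank K_1(A)\in 2^{s(\omega)-1}\z.
\]
\end{enumerate}
\end{introthm}

We do not claim that a factorisation suffices for existence in general. Our last result is a symmetry of the full existence problem, so it also constrains any further obstructions.

\begin{introthm}[cf.\ Theorem \ref{thm:galois}]\label{D}
Let a finite group $G$ act on a UCT Kirchberg algebra $A$ with anomaly $\omega$. For every integer $k$ coprime to $|G|$, there is an action of $G$ on $A$ with anomaly $k\omega$ that induces the same action on $K$-theory.
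\end{introthm}

The classes $d_i$ are $k$-invariants of the $K$-theory spectrum of $A$. The proof of Theorem \ref{A} transgresses the differential in twisted $K$-theory computed by Rosenberg and by Atiyah and Segal (\cite{Ro,AS}). The factor $2$ has the same origin as the obstruction to equivariant Moore spaces (cf.\ \cite{Ca}). For Theorem \ref{D} we turn Atiyah's description of Adams operations (\cite{At}) into a construction on C$^*$-algebras. This builds on Izumi's computation for the tensor flip (\cite{Iz19}) and its extension in \cite{CEKN}; see also \cite{Tr} for finite group actions on modules over $K$-theory. The construction inverts a prime, and we undo this using the classification in \cite{GP}.

Section \ref{sec:prelim} collects the results that we quote, and Section \ref{sec:models} describes the model actions. Theorem \ref{A} is proved in Section \ref{sec:fact}, Theorem \ref{D} in Section \ref{sec:galois} and Theorem \ref{C} in Section \ref{sec:class}. Section \ref{sec:app} contains Theorem \ref{B} and other applications.

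\section{Preliminaries}\label{sec:prelim}

Groups denoted $G$ are countable and discrete, and the C$^*$-algebras on which they act are separable. We write $\K$ for the compact operators on $\ell^2$. Cohomology groups are written additively.

\begin{definition}[{\cite{CJ}, with the conventions of \cite{GP}}]
An \emph{anomalous action} of $G$ on $A$ is given by automorphisms $\alpha_g$ of $A$ and unitaries $u_{g,h}\in M(A)$ satisfying
\[
\alpha_g\alpha_h=\Ad(u_{g,h})\alpha_{gh},\qquad
\omega_{g,h,k}:=\alpha_g(u_{h,k})u_{g,hk}u_{gh,k}^*u_{g,h}^*\in\T .
\]
The class $\omega\in H^3(G,\T)$ of this $3$-cocycle is the \emph{anomaly}, and we call $(\alpha,u)$ a \emph{$(G,\omega)$ action}.
\end{definition}

Multiplying $u$ by scalars, we can arrange that the $3$-cocycle is any given representative of $\omega$. In particular, we may form direct sums of $(G,\omega)$ actions. Anomalies add under tensor products. For unitaries $v_g\in M(A)$, the \emph{unitary perturbation}
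\[
\alpha^v_g=\Ad(v_g)\alpha_g,\qquad u^v_{g,h}=v_g\alpha_g(v_h)u_{g,h}v_{gh}^*
\]
has the same $3$-cocycle as $(\alpha,u)$. Two actions are \emph{cocycle conjugate} if one is isomorphic to a unitary perturbation of the other. The maps $K_*(\alpha_g)$ make $K_*(A)$ a $G$-module.

We use the following two theorems. Of the Rokhlin property we only need that it passes from one factor to a tensor product.

\begin{theorem}[{\cite[Proposition 2.1 and Theorem 4.2]{GP}}]\label{thm:GP}
Let $G$ be finite.
\begin{enumerate}[(i)]
\item For each $\omega$ there is a $(G,\omega)$ action $s_G^\omega$ on $M_{|G|^\infty}$ with the Rokhlin property. For $\omega=0$ one may take a group action, denoted $s_G$.
\item Let $A\cong A\otimes M_{|G|^\infty}$ be a unital UCT Kirchberg algebra. Two anomalous actions on $A$ with the Rokhlin property, the same $3$-cocycle and the same action on $K_*(A)$ are cocycle conjugate through an automorphism that is trivial on $K_*(A)$.
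\end{enumerate}
\end{theorem}

\begin{theorem}[\cite{Ki}]\label{thm:Ki}
Let $\mathcal C$ be a unitary fusion category. Every action of $\mathcal C$ on a separable nuclear C$^*$-algebra is $KK^{\mathcal C}$-equivalent to an action on a Kirchberg algebra.
\end{theorem}

\begin{lemma}\label{lem:kirchberg}
Let $G$ be finite and let $B$ be a nuclear UCT C$^*$-algebra with a $(G,\omega)$ action. Let $A$ be a UCT Kirchberg algebra, and give $K_*(A)$ a $G$-module structure isomorphic to $K_*(B)$. If $A$ is unital, suppose that $[1_A]$ is fixed. Then this module structure is induced by a $(G,\omega)$ action on $A$.
\end{lemma}

\begin{proof}
On a separable stable C$^*$-algebra every invertible bimodule comes from an automorphism. So on such an algebra, $(G,\omega)$ actions correspond to actions of the pointed fusion category defined by $(G,\omega)$. Theorem \ref{thm:Ki} and the Kirchberg--Phillips theorem (\cite{Ph}) now give the required action on $A\otimes\K$.

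If $A$ is non-unital, it is stable and we are done. Otherwise put $p=1_A\otimes e_{11}$. Each $\alpha_g(p)$ has the same $K_0$-class as $p$, so is unitarily equivalent to it. After a unitary perturbation we have $\alpha_g(p)=p$. Then each $u_{g,h}$ commutes with $p$, and the action restricts to the corner $A$.
\end{proof}

We also use the $K$-theory spectrum $K(A)$, for which see \cite{DEKM,BEL}. Its homotopy groups are the groups $K_n(A)$. The topological group $\Aut(A)$ acts on it compatibly with the Bott equivalence $\Sigma^{-2}K(A)\simeq K(A)$, and $K(C(S^2,A))$ is the spectrum of maps from $S^2$ to $K(A)$. As $K(A)$ is a $KU$-module, the Hopf element $\eta$ acts as zero on its homotopy groups.

A \emph{local system} on a space is a functor from it to the $\infty$-category of spectra. A $G$-module $P$ gives the Eilenberg--MacLane local system $HP$ on $BG$. Local systems of $H\z$-modules on $BG$ form the derived category $D(\z G)$. We abbreviate $\Ext_{\z G}$ to $\Ext_G$.

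\section{Model actions}\label{sec:models}

Let $\Theta$ be a real antisymmetric $n\times n$ matrix and put $e(t)=\exp(2\pi i t)$. The noncommutative torus $A_\Theta$ is the universal C$^*$-algebra generated by unitaries $U^m$, for $m\in\z^n$, with
\[
U^mU^{m'}=e\big(\tfrac12\langle \Theta m,m'\rangle\big)U^{m+m'}.
\]
Both of its $K$-groups are free of rank $2^{n-1}$. The rotation algebras are the case $n=2$. The group $\mathbb R^n$ acts by $\gamma_t(U^m)=e(\langle t,m\rangle)U^m$, and $\Ad(U^m)=\gamma_{\Theta m}$. The next construction adapts the standard anomalous action on a circle, which combines a rotation with a winding number.

\begin{proposition}\label{prop:torus}
Let $G$ be finite. If $s(\omega)\le n$, then every $n$-dimensional noncommutative torus has a $K$-trivial $(G,\omega)$ action.
\end{proposition}

\begin{proof}
Write $\delta\omega=\sum_{i=1}^n c_i\cup c_i'$. As $H^2(G,\z)\cong\Hom(G,\mathbb R/\z)$, there are maps $x,y\colon G\to\mathbb R^n$ whose coboundaries $\partial x,\partial y$ are $\z^n$-valued and represent $(c_i)$ and $(c'_i)$. Here $\partial y(g,h)=y_g+y_h-y_{gh}$. Set
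\[
\alpha_g=\gamma_{x_g+\Theta y_g},\qquad u_{g,h}=U^{\partial y(g,h)}.
\]
Since $\gamma$ is trivial on $\z^n$, we have $\alpha_g\alpha_h=\Ad(u_{g,h})\alpha_{gh}$. Since $\partial y$ is a cocycle, $\alpha_g(u_{h,k})u_{g,hk}u_{gh,k}^*u_{g,h}^*$ is a scalar.

This scalar depends continuously on $\Theta$. Its class lies in the finite group $\Hom(H_3(G,\z),\T)$, so it is independent of $\Theta$. At $\Theta=0$ the scalar is $e(\langle x_g,\partial y(h,k)\rangle)$, whose Bockstein is $\sum_i c_i\cup c_i'$. As $\delta$ is bijective for finite $G$, the anomaly is $\omega$. Each $\alpha_g$ is homotopic to the identity, so the action is $K$-trivial.
\end{proof}

We need two more known sources of actions.
\begin{enumerate}[label=(M\arabic*)]
\item\label{M1} Suppose that $G$ is finite and $\omega$ vanishes on a subgroup $L$. By Shapiro's lemma, $\omega$ is the coboundary of a $2$-cochain $u$ with values in $C(G/L,\T)$. Together with translation, $u$ defines a $(G,\omega)$ action on $C(G/L)$.
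\item\label{M2} If $\rho\colon\Gamma\to G$ is surjective and $\rho^*\omega=0$, then a twisted reduced group C$^*$-algebra of $\ker\rho$ has a $(G,\omega)$ action (\cite{CJ}, after \cite{VJ79}; see \cite[Section 2]{GP}).
\end{enumerate}

\section{Factorisation of the anomaly}\label{sec:fact}

An anomalous action need not give a bundle of C$^*$-algebras over $BG$, but it does give one over the homotopy fibre of $\delta\omega$. This is the crossed module point of view of \cite{GIP}.

\begin{lemma}\label{lem:bundle}
Let $(\alpha,u)$ be a $(G,\omega)$ action on $A$. There is a fibration $q\colon X\to BG$ with fibre $K(\z,3)$, classified by $\pm\delta\omega$, and a local system $M$ on $X$ with the following properties.
\begin{enumerate}[(i)]
\item $\pi_nM=K_n(A)$ as modules over $\pi_1X=G$.
\item Bott periodicity is induced by an equivalence $\Sigma^{-2}M\simeq M$.
\item A generator of $\pi_3X=\pi_2(\Omega X)$ acts on $\pi_*M$ as the Bott isomorphism $\pi_nM\to\pi_{n+2}M$.
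\end{enumerate}
\end{lemma}

\begin{proof}
Replace $(A,\alpha,u)$ by $(A\otimes\K,\alpha\otimes\id,u\otimes1)$. The unitary group $U$ of $M(A)$ is then contractible in the strict topology. So $P=U/\T$ is a $K(\z,2)$, and the inclusion $PU(\ell^2)\to P$ is a weak equivalence. Define a product on $U\times G$ by
\[
(v,g)(v',h)=(v\alpha_g(v')u_{g,h},gh).
\]
The two ways of bracketing a triple product over $(g,h,k)$ differ by the scalar $\omega_{g,h,k}$. Hence $\mathcal G=P\times G$ becomes a topological group, and it is an extension of $G$ by $P$. Put $X=B\mathcal G$. The fibre of $X\to BG$ is $BP=K(\z,3)$. The group $G$ acts trivially on its homotopy because each $\alpha_g$ fixes $\T$.

To identify the fibration, consider the double complex computing the cohomology of the nerve of $\mathcal G$ with coefficients in the sheaf of continuous $\T$-valued functions. The circle bundle $U\times G\to\mathcal G$, with the product above, is a cochain of total degree two. Its coboundary is the associator, which is the pullback of $\pm\omega$. Its restriction to $P$ is the cocycle of the central extension $U\to P$. As $U$ is contractible, the Bockstein of that cocycle generates $H^3(BP,\z)$. So this generator transgresses to $\pm\delta\omega$.

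The formula $(v,g)\mapsto\Ad(v)\alpha_g$ defines a continuous homomorphism $\mathcal G\to\Aut(A)$. Let $M$ be the resulting local system with stalk $K(A)$. Then (i) and (ii) hold. A generator of $\pi_2(PU(\ell^2))$ defines an automorphism of $C(S^2,A)$ which acts on
\[
K_n(C(S^2,A))=K_n(A)\oplus K_{n+2}(A)
\]
by tensoring with the Hopf line bundle. The component $K_n(A)\to K_{n+2}(A)$ of this map is the Bott isomorphism, which proves (iii).
\end{proof}

For $G$-modules $P$ and $Q$, let $E^i(P,Q)$ be the group of homotopy classes of maps $HP\to\Sigma^iHQ$ of local systems on $BG$. These groups have a composition product. For a local system $M$, let
\[
k_0(M)\colon H\pi_0M\to\Sigma^2H\pi_1M
\]
be the $k$-invariant of its truncation to degrees $0$ and $1$, and put $k_n(M)=k_0(\Sigma^{-n}M)$. Two consecutive $k$-invariants always compose to zero. The next lemma shows that they descend from $X$ to $BG$, where their composite records the anomaly.

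\begin{lemma}\label{lem:transgress}
Let $q\colon X\to BG$ be the $K(\z,3)$-fibration classified by $w\in H^4(G,\z)$. Let $M$ be a local system on $X$, put $\pi_n=\pi_nM$, and let $b\colon\pi_0\to\pi_2$ be the action of the generator of $\pi_3X$. Then each $k_n(M)$ is pulled back from a unique class $k_n\in E^2(\pi_n,\pi_{n+1})$, and
\[
k_1k_0=\varepsilon\, b\circ(w\cdot1_{\pi_0})\quad\text{in }E^4(\pi_0,\pi_2),
\]
where the sign $\varepsilon$ does not depend on $M$.
\end{lemma}

\begin{proof}
All signs in this proof depend only on conventions.

Fix $G$-modules $P$ and $Q$, and let $\mathcal F$ be the local system of mapping spectra from $HP$ to $HQ$ on $BG$. Its homotopy vanishes in positive degrees, and $\pi_0\mathcal F=\Hom(P,Q)$. The stalk of the cofibre of $\mathcal F\to q_*q^*\mathcal F$ is the spectrum of based maps from $K(\z,3)$ to the stalk of $\mathcal F$. Its homotopy therefore vanishes above degree $-3$, and is $\Hom(P,Q)$ in degree $-3$.

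Now take sections over $BG$, and write $E^i_X$ for the analogue of $E^i$ over $X$. We find that $E^2(P,Q)\to E^2_X(P,Q)$ is bijective, which proves the first assertion. We also get an exact sequence
\begin{equation}\label{eq:gysin}
\Hom_G(P,Q)\xrightarrow{\ \partial\ }E^4(P,Q)\longrightarrow E^4_X(P,Q),
\end{equation}
in which a null-homotopy over $X$ of a class in $E^4(P,Q)$ determines a preimage under $\partial$. An element $f\in\Hom_G(P,Q)$ defines a map $H\z\to\tau_{\ge0}\mathcal F\to\mathcal F$. For $H\z$ the corresponding boundary map is the transgression. So naturality gives $\partial f=\pm f\circ(w\cdot 1_P)$.

We may replace $M$ by its truncation to degrees $0,1,2$. Let $N=\tau_{\ge1}M$. This is the fibre of the map $\Sigma H\pi_1\to\Sigma^3H\pi_2$ given by $k_1$, so it is pulled back from $BG$. Moreover, $M$ is the cofibre of a map
\[
j\colon\Sigma^{-1}H\pi_0\to N
\]
over $X$ that lifts the map $\Sigma^{-1}H\pi_0\to\Sigma H\pi_1$ given by $k_0$. Such a lift is a null-homotopy of $k_1k_0$ over $X$. By \eqref{eq:gysin} it determines $f\in\Hom_G(\pi_0,\pi_2)$ with $k_1k_0=\pm f\circ(w\cdot1_{\pi_0})$.

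To compute $f$, restrict to a sphere $S^3\to K(\z,3)\subset X$ that generates $\pi_3$. Over this sphere, everything pulled back from $BG$ is constant. So $j$ is an $S^3$-family of lifts of one fixed map. The space of these lifts is a torsor over $\operatorname{Map}(\Sigma^{-1}H\pi_0,\Sigma^2H\pi_2)$, whose third homotopy group is $\Hom(\pi_0,\pi_2)$. By construction, $f$ is the class of the family $j$. The family of cofibres of $j$ is then clutched by the element of $\pi_2\Aut(M_x)$ represented by
\[
\Sigma^2M_x\to\Sigma^2H\pi_0\xrightarrow{\ \pm f\ }\Sigma^2H\pi_2\to M_x,
\]
where $M_x$ is the stalk at the base point. Hence $b=\pm f$.
\end{proof}

It remains to compare maps of spectra with maps of chain complexes.

\begin{lemma}\label{lem:ext}
The natural maps $\iota\colon\Ext^i_G(P,Q)\to E^i(P,Q)$ respect composition and have the following properties.
\begin{enumerate}[(i)]
\item There is an exact sequence
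\[
0\to\Ext^2_G(P,Q)\xrightarrow{\ \iota\ }E^2(P,Q)\to\Hom_G(P/2P,Q).
\]
The last map sends a $k$-invariant to multiplication by $\eta$.
\item For $i=4$, the kernel of $\iota$ is annihilated by $2$. It is zero if $G$ acts trivially on $P$, or if $G$ is finite of odd order.
\end{enumerate}
\end{lemma}

\begin{proof}
The maps $\iota$ come from the functor that forgets the $H\z$-module structure, so they respect composition. By adjunction,
\[
E^i(P,Q)=\Hom_{D(\z G)}(H\z\wedge HP,Q[i]).
\]
Let $C$ be the fibre of the multiplication map $H\z\wedge HP\to P$. We have an exact sequence
\[
\Hom(C,Q[i-1])\to\Ext^i_G(P,Q)\xrightarrow{\ \iota\ }E^i(P,Q)\to\Hom(C,Q[i]).
\]
Now $H\z\wedge HP=(H\z\wedge H\z)\otimes_{H\z}P$, and the homotopy groups of $H\z\wedge H\z$ in degrees $0,1,2,3$ are $\z,0,\z/2,0$. It follows that
\[
\Hom(C,Q[j])=\Hom\big((\z/2\otimes^{L}P)[2],Q[j]\big)\qquad\text{for }j\le3.
\]
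This group is annihilated by $2$. It vanishes for $j=1$ and equals $\Hom_G(P/2P,Q)$ for $j=2$. This gives the sequence in (i) and the first part of (ii). The last map in (i) takes the $Sq^2$-component of a $k$-invariant, which is multiplication by $\eta$.

If $G$ acts trivially on $P$, then $H\z\wedge HP$ is a constant local system. Every object of $D(\z)$ is the sum of its shifted homology groups, so the multiplication map has a section and $\iota$ is injective. If $G$ is finite, then $\Ext^4_G(P,Q)$ is annihilated by $|G|$, by restriction to the trivial group and transfer. So for odd $|G|$ it has no $2$-torsion.
\end{proof}

\begin{theorem}\label{thm:fact}
Let $A$ have a $(G,\omega)$ action and put $K_i=K_i(A)$. There are $d_0\in\Ext^2_G(K_0,K_1)$ and $d_1\in\Ext^2_G(K_1,K_0)$ with
\[
2(d_1d_0-\delta\omega\cdot1_{K_0})=0,\qquad 2(d_0d_1-\delta\omega\cdot1_{K_1})=0 .
\]
The factors $2$ may be omitted if the action is $K$-trivial or if $G$ is finite of odd order.
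\end{theorem}

\begin{proof}
Take $X$ and $M$ from Lemma \ref{lem:bundle}, and identify $K_{n+2}(A)$ with $K_n(A)$ by Bott periodicity. Then $k_2=k_0$ by part (ii) of that lemma, and $b$ is the identity in every degree by part (iii). Apply Lemma \ref{lem:transgress} to $M$ and to $\Sigma^{-1}M$. For a single sign $\varepsilon$ we obtain
\[
k_1k_0=\varepsilon\,\iota(\delta\omega\cdot 1_{K_0}),\qquad k_0k_1=\varepsilon\,\iota(\delta\omega\cdot1_{K_1}).
\]
As $\eta$ acts as zero on $K_*(A)$, Lemma \ref{lem:ext}(i) gives classes $d_0,d_1$ with $\iota(d_0)=k_0$ and $\iota(d_1)=\varepsilon k_1$. The result now follows from Lemma \ref{lem:ext}(ii).
\end{proof}

\begin{remark}\label{rem:known}
Let $A$ be unital with $K_1(A)=0$, and let the action be $K$-trivial. Then $\delta\omega\cdot1_{K_0}=0$. So $\delta\omega$ is sent to zero in $H^4(G,K_0(A))$ by the map $1\mapsto[1_A]$. For finite $G$ this says that $\omega=0$ on $\mathcal Z$ and $\Oinf$, that the order of $\omega$ divides the supernatural number of a UHF algebra, and that $\omega\in nH^3(G,\T)$ on $\mathcal O_{n+1}$. Compare \cite{EG} and \cite{Iz23}.
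\end{remark}

\section{Galois conjugation}\label{sec:galois}

Fix a prime $\ell$. The $\ell$-th tensor power of an action has $\ell$ times the anomaly, but it has the wrong $K$-theory. We correct this with a crossed product by permutations of the tensor factors.

Let $W=\F_\ell\rtimes\F_\ell^\times$ act on $\F_\ell$ by affine maps. Its irreducible representations are the characters $\lambda$ of $\F_\ell^\times$ and the complement $\sigma_0$ of the constants in $\C^{\F_\ell}$. In the representation ring $R(W)$, put
\[
x=\sum_\lambda\lambda-\sigma_0 .
\]
The character of $x$ is $\ell$ on the non-trivial translations and $0$ elsewhere. These translations form one conjugacy class, on which all characters take integer values. Hence $x^2=\ell x$ and $R(W)[x^{-1}]\cong\z[1/\ell]$. Also, $x$ restricts to zero on the stabiliser $W_S$ of any non-empty proper subset $S\subset\F_\ell$.

We invert $x$ with a model action, as in \cite{Iz04} for $\ell=2$. For each irreducible representation $(\sigma,V_\sigma)$, choose a projection $p_\sigma\in\Oinf$ whose class in $K_0(\Oinf)=\z$ is the coefficient of $\sigma$ in $x$. Let $W$ act trivially on $\Oinf$, and let $D_0$ be the corner of $\Oinf\otimes\End(\bigoplus_\sigma V_\sigma)$ given by the invariant projection $\sum_\sigma p_\sigma\otimes1_{V_\sigma}$. Then $D_0$ is $KK^W$-equivalent to $\C$, and its unit corresponds to $x$.

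Put $D=D_0^{\otimes\infty}$. Slicing with an invariant state gives equivariant conditional expectations onto the finite tensor powers. So by \cite[Section 2]{MN}, $D$ is the homotopy colimit in $KK^W$ of $\C\xrightarrow{x}\C\xrightarrow{x}\cdots$. In particular,
\begin{equation}\label{eq:D}
K_0(D\rtimes W)=\z[1/\ell],\qquad K_1(D\rtimes W)=0,\qquad D\simeq0\ \text{ in }KK^{W_S}.
\end{equation}
For a separable C$^*$-algebra $B$, define
\[
\Psi(B)=(B^{\otimes\F_\ell}\otimes D)\rtimes W,
\]
where the tensor products are maximal and $W$ permutes the copies of $B$.

\begin{lemma}[{cf.\ \cite{Iz19,CEKN}}]\label{lem:psi}
If $B$ is nuclear and satisfies the UCT, then the same holds for $\Psi(B)$. Moreover, there is an isomorphism $K_*(\Psi(B))\cong K_*(B)[1/\ell]$ that is natural in $B$.
\end{lemma}

\begin{proof}
The functor $\Psi$ preserves nuclearity, homotopies and inductive limits. It sends the corner inclusion $B\to B\otimes\K$ to the inclusion of a full corner.

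Let $0\to I\to B\to Q\to0$ be exact, and define $W$-invariant ideals
\[
J_r=\sum_{|S|=r}I^{\otimes S}\otimes B^{\otimes(\F_\ell\setminus S)}\subset B^{\otimes \F_\ell}.
\]
Then $J_\ell=I^{\otimes\F_\ell}$ and $B^{\otimes\F_\ell}/J_1=Q^{\otimes\F_\ell}$. For $0<r<\ell$, the quotient
\[
J_r/J_{r+1}=\bigoplus_{|S|=r}I^{\otimes S}\otimes Q^{\otimes(\F_\ell\setminus S)}
\]
is a sum of algebras induced from the groups $W_S$. By \eqref{eq:D} and Green's imprimitivity theorem, $(J_r/J_{r+1}\otimes D)\rtimes W$ is $KK$-contractible. Therefore the inclusion
\begin{equation}\label{eq:exact}
\Psi(I)\to\ker\big(\Psi(B)\to\Psi(Q)\big)
\end{equation}
is an equivalence in $E$-theory.

It follows that $\Psi$, viewed as a functor to $E$-theory, is homotopy invariant, stable and split exact. By Higson's theorem (\cite{Hi}) it factors through $KK$.

Suppose that $B$ is nuclear and $KK$-equivalent to $C_0(Y)$. Then $\Psi(B)$ and $\Psi(C_0(Y))$ are nuclear and $E$-equivalent, hence $KK$-equivalent. The second algebra is an inductive limit of algebras Morita equivalent to $\Oinf\otimes(C_0(Y^\ell)\rtimes W)$. So it satisfies the UCT, and hence so does $\Psi(B)$.

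Put $h(B)=K_0(\Psi(B))$. This is a module over $R(W)[x^{-1}]=\z[1/\ell]$. The functor $h$ is half exact by \eqref{eq:exact}, and it commutes with countable direct sums. Applying \eqref{eq:exact} to the cone extension gives a natural isomorphism $h(SB)\cong K_1(\Psi(B))$. Evaluation at $1\in h(\C)$ defines a natural map
\[
K_0(B)[1/\ell]=KK(\C,B)[1/\ell]\to h(B).
\]
By \eqref{eq:D} it is bijective for $\C$ and $S\C$. It is therefore bijective on the bootstrap class. Applying this to $B$ and $SB$ completes the proof.
\end{proof}

\begin{theorem}\label{thm:galois}
Let $G$ be finite, let $A$ be a UCT Kirchberg algebra with a $(G,\omega)$ action $(\alpha,u)$, and let $k$ be coprime to $|G|$. There is a $(G,k\omega)$ action on $A$ that induces the same action on $K_*(A)$.
\end{theorem}

\begin{proof}
Put $n=|G|$ and $N=K_*(A)$. Since $n\omega=0$, we may assume that $k>0$. Factoring $k$ into primes, we may then assume that $k=\ell$ is a prime not dividing $n$. We realise $N[1/\ell]$ and $N[1/n]$ with anomaly $\ell\omega$ and glue the two actions.

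The automorphisms $\alpha_g^{\otimes\F_\ell}\otimes\id_D$ commute with $W$, and the unitaries $u_{g,h}^{\otimes\F_\ell}\otimes1_D$ are fixed by $W$. So they induce a $(G,\ell\omega)$ action on $\Psi(A)$. By the naturality in Lemma \ref{lem:psi}, its $K$-theory is $N[1/\ell]$ as a $G$-module. On the other hand, $\alpha\otimes s_G^{(\ell-1)\omega}$ is a $(G,\ell\omega)$ action on $A\otimes M_{n^\infty}$ with $K$-theory $N[1/n]$.

By Lemma \ref{lem:kirchberg}, there are $(G,\ell\omega)$ actions $\beta_1,\beta_2$ on unital UCT Kirchberg algebras $B_1,B_2$ with
\[
K_*(B_1)=N[1/\ell],\qquad K_*(B_2)=N[1/n],\qquad [1_{B_i}]=0 .
\]
We arrange that they have the same $3$-cocycle. Consider the actions
\begin{align*}
\beta_1\otimes s_G\quad&\text{on}\quad B=B_1\otimes M_{n^\infty},\\
\beta_2\otimes\id\otimes s_G\quad&\text{on}\quad B'=B_2\otimes M_{\ell^\infty}\otimes M_{n^\infty}.
\end{align*}
Both have the Rokhlin property. Both algebras have $K$-theory $N[1/n\ell]$ and unit of class zero. By the Kirchberg--Phillips theorem and Theorem \ref{thm:GP}(ii), there is a cocycle conjugacy $B'\to B$ inducing the identity on $N[1/n\ell]$.

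We may therefore regard $B_1$ and $B_2$ as unital subalgebras of $B$, with the inclusions inducing the localisation maps on $K$-theory. The action $\beta=\beta_1\otimes s_G$ restricts to $\beta_1$, and some unitary perturbation $\beta^v$ restricts to $\beta_2$.

Tensor everything with the trivial action on $\K$. The unitary group of $M(B\otimes\K)$ is connected, so there are norm continuous unitary paths $v_g(t)$ from $1$ to $v_g\otimes1$. Applying $\beta^{v(t)}$ at the point $t$ defines a $(G,\ell\omega)$ action on
\[
J=\{f\in C([0,1],B\otimes\K): f(0)\in B_1\otimes\K,\ f(1)\in B_2\otimes\K\}.
\]
This algebra is nuclear and satisfies the UCT. As $n$ and $\ell$ are coprime, the difference map
\[
N[1/\ell]\oplus N[1/n]\to N[1/n\ell]
\]
is surjective with kernel $N$. The Mayer--Vietoris sequence thus gives $K_*(J)\cong N$ as $G$-modules. Lemma \ref{lem:kirchberg} transfers the action to $A$.
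\end{proof}

\section{Classification of anomalies}\label{sec:class}

In this section $G$ is finite. For trivial $G$-modules $\z^a$ and $\z^b$, the group $\Ext^i_G(\z^a,\z^b)$ consists of the $b\times a$ matrices over $H^i(G,\z)$. In even degrees, composition is the matrix product. So if $K_0(A)=\z^a$ and $K_1(A)=\z^b$, then a $K$-trivial $(G,\omega)$ action on $A$ gives matrices $d_0,d_1$ over $H^2(G,\z)$ with
\begin{equation}\label{eq:matrix}
d_1d_0=\delta\omega\, I_a,\qquad d_0d_1=\delta\omega\, I_b .
\end{equation}

\begin{theorem}\label{thm:strength}
Let $\omega\in H^3(G,\T)$.
\begin{enumerate}[(i)]
\item Some C$^*$-algebra with non-zero free $K$-theory has a $K$-trivial $(G,\omega)$ action if and only if $s(\omega)<\infty$.
\item A given rotation algebra has a $K$-trivial $(G,\omega)$ action if and only if $s(\omega)\le2$.
\end{enumerate}
\end{theorem}

\begin{proof}
Proposition \ref{prop:torus} gives sufficiency in both cases.

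For necessity, we may assume that $K_0\neq0$, by suspending if needed. Choose homomorphisms $i\colon\z\to K_0$ and $r\colon K_0\to\z$ with $ri=1$. Theorem \ref{thm:fact} gives $\delta\omega=(rd_1)(d_0i)$. Since $G$ is finite, $H^2(G,-)$ commutes with direct sums. So $d_0i\in H^2(G,K_1)$ has only finitely many non-zero coordinates in a basis of $K_1$. Hence $\delta\omega$ is a finite sum of products of classes of degree two, with at most $\rank K_1$ terms.
\end{proof}

Over an elementary abelian group, \eqref{eq:matrix} describes a Clifford module. The following count is classical (cf.\ \cite{BEH,Kn}). We include a proof that covers $p=2$.

\begin{lemma}\label{lem:clifford}
Let $\phi$ be a non-zero quadratic form on a finite dimensional $\F_p$-vector space $V$. Let $s$ be the least number of products of two linear forms with sum $\phi$. Suppose that $d_0,d_1$ are matrices of linear forms with $d_1d_0=\phi I_a$ and $d_0d_1=\phi I_b$. Then $a=b$, and $2^{s-1}$ divides $a$.
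\end{lemma}

\begin{proof}
Evaluating at a vector where $\phi$ does not vanish shows that $a=b$. On the graded space $Y=\F_p^a\oplus\F_p^a$, the odd operators
\[
c(v)=\begin{pmatrix}0&d_1(v)\\ d_0(v)&0\end{pmatrix}
\]
depend linearly on $v$ and satisfy $c(v)^2=\phi(v)$.

By Witt's decomposition, $V$ is the orthogonal sum of $m$ hyperbolic planes, an anisotropic subspace $V_0$ and a subspace on which $\phi$ vanishes. By the Chevalley--Warning theorem, $r=\dim V_0\le2$. The form $\phi$ vanishes on a subspace of codimension $m+r$, so $s\le m+r$.

Let $e_j,f_j$ be a hyperbolic basis of the $j$-th plane. The operators $P_j=c(e_j)c(f_j)$ are commuting even idempotents, and they commute with $c(V_0)$. The involution $c(e_j+f_j)$ conjugates $P_j$ to $1-P_j$ and commutes with the other $P_i$. So $Y_0=P_1\cdots P_mY$ is a graded, $c(V_0)$-invariant subspace of dimension $2a/2^m$.

If $r\ge1$, then $c(V_0)$ contains an odd invertible operator, so the two graded parts of $Y_0$ have equal dimension. If $r=2$, let $e,f$ be a basis of $V_0$. The even operator $c(e)c(f)$ is a root of
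\[
t^2-\big(\phi(e+f)-\phi(e)-\phi(f)\big)t+\phi(e)\phi(f).
\]
This polynomial is irreducible because $V_0$ is anisotropic, so both graded parts have even dimension. In every case $2^r$ divides $\dim Y_0$. Thus $2^{m+r}$ divides $2a$, and hence so does $2^s$.
\end{proof}

\begin{theorem}\label{thm:clifford}
Let $G$ be an elementary abelian $p$-group and let $0\neq\omega\in H^3(G,\T)$. Let $A$ be a C$^*$-algebra with $K_0(A)=\z^a$ and $K_1(A)=\z^b$, where $(a,b)\neq(0,0)$. If $A$ has a $K$-trivial $(G,\omega)$ action, then
\[
s(\omega)<\infty\qquad\text{and}\qquad a=b\in2^{s(\omega)-1}\z .
\]
The converse holds if $A$ is a noncommutative torus or a UCT Kirchberg algebra.
\end{theorem}

\begin{proof}
View $G$ as an $\F_p$-vector space, so that $H^2(G,\z)$ is its dual. A basis of $H^2(G,\z)$ reduces modulo $p$ to algebraically independent elements of $H^*(G,\F_p)$. So the products of two classes of degree two span a copy of the space of quadratic forms on $G$ inside $H^4(G,\z)$.

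Given an action, \eqref{eq:matrix} shows that $\delta\omega$ is such a form, and that $(d_0,d_1)$ factorises it by linear forms. Lemma \ref{lem:clifford} gives the stated conditions.

For the converse put $s=s(\omega)$. If $A$ is an $n$-dimensional noncommutative torus, then $a=2^{n-1}$. So $s\le n$, and Proposition \ref{prop:torus} applies. If $A$ is a UCT Kirchberg algebra, the same proposition gives a $K$-trivial $(G,\omega)$ action on the direct sum of $a/2^{s-1}$ copies of $C(\T^s)$. This algebra has the $K$-theory of $A$, so Lemma \ref{lem:kirchberg} applies.
\end{proof}

\begin{remark}
An element of prime order $p$ in $GL_a(\z)$ requires $a\ge p-1$. So $K$-triviality is automatic in Theorem \ref{thm:clifford} when $p>\max(a,b)+1$. It is automatic in Theorem \ref{thm:strength}(ii) when $|G|$ is coprime to $6$. In these cases the theorems determine the anomalies of all actions.
\end{remark}

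\section{Applications}\label{sec:app}

We now allow any action on $K$-theory.

\begin{theorem}\label{thm:euler}
Let $G$ be countable, and let $A$ have finitely generated $K$-theory and a $(G,\omega)$ action. Then $2\chi(A)\,\delta\omega=0$. If $G$ is finite, then $2\chi(A)\,\omega=0$.
\end{theorem}

\begin{proof}
Let $P$ be a $G$-module that is finitely generated as an abelian group. It is a perfect complex over $\z$, so it is dualisable in $D(\z G)$ for the tensor product $\otimes^L_\z$ with the diagonal action. The categorical trace gives maps
\[
\tr\colon\Ext^i_G(P,P)\to H^i(G,\z).
\]
They satisfy $\tr(w\cdot1_P)=\rank(P)\,w$, and $\tr(ff')=\tr(f'f)$ for classes $f,f'$ of even degree. Take traces in the two identities of Theorem \ref{thm:fact} and subtract. This gives
\[
2\chi(A)\,\delta\omega=2\tr(d_1d_0)-2\tr(d_0d_1)=0.
\]
For finite $G$ the map $\delta$ is injective.
\end{proof}

\begin{corollary}\label{cor:cyclic}
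Let $G$ be a cyclic group of odd order, and let $\omega\in H^3(G,\T)$ have order $r$.
\begin{enumerate}[(i)]
\item The stable UCT Kirchberg algebra with $K_0=\z^a$ and $K_1=\z^b$ has a $(G,\omega)$ action if and only if $r$ divides $a-b$.
\item For $2\le n<\infty$, the reduced C$^*$-algebra of the free group $F_n$ has a $(G,\omega)$ action if and only if $r$ divides $n-1$.
\end{enumerate}
\end{corollary}

\begin{proof}
By \cite{PV} we have $\chi(C^*_r(F_n))=1-n$. So necessity follows from Theorem \ref{thm:euler} in both cases. For sufficiency, let $L\le G$ be the subgroup of index $r$. The restriction map $H^3(G,\T)\to H^3(L,\T)$ is a surjection of cyclic groups with kernel of order $r$. Hence $\omega|_L=0$.

(i) By \ref{M1}, there are $(G,\omega)$ actions on $C(G/L)$ and on its suspension. These algebras have $K$-theory $(\z^r,0)$ and $(0,\z^r)$. Every class in $H^4(G,\z)$ is a product of two classes of degree two. So Proposition \ref{prop:torus} gives a $(G,\omega)$ action on $C(\T)$, which has $K$-theory $(\z,\z)$. If $(a,b)\neq(0,0)$, a direct sum of these algebras has $K$-theory $(\z^a,\z^b)$, and we apply Lemma \ref{lem:kirchberg}. If $a=b=0$, we apply it to $C(\T)\otimes\mathcal O_2$.

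(ii) Write $n=1+r(k-1)$ and choose a surjection $\varphi\colon F_k\to G$. Define $\rho\colon L\times F_k\to G$ by $\rho(l,w)=l\varphi(w)$. Its kernel is isomorphic to $\varphi^{-1}(L)$. This subgroup has index $r$ in $F_k$, so it is free of rank $n$. Since $H^2(L,\T)=0$, restriction identifies $H^3(L\times F_k,\T)$ with $H^3(L,\T)$. Therefore $\rho^*\omega=0$. By \ref{M2}, a twisted reduced C$^*$-algebra of $F_n$ has a $(G,\omega)$ action. The twist is trivial because $H^2(F_n,\T)=0$.
\end{proof}

In \cite[Corollary 5.3]{GP}, an anomaly that is non-trivial on every non-trivial subgroup forces certain AF-actions to have the Rokhlin property. The $K$-groups of Rokhlin actions on simple C$^*$-algebras are cohomologically trivial (\cite{GS}). Theorem \ref{thm:fact} gives a counterpart of this for arbitrary actions.

\begin{corollary}
Let $A$ have a $(G,\omega)$ action, and let $H\le G$ be a subgroup of odd prime order with $\omega|_H\neq0$. Then the Tate cohomology groups satisfy
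\[
\hat H^i(H,K_0(A))\cong\hat H^i(H,K_1(A))\qquad\text{for all }i\in\z .
\]
In particular, if $A$ is an AF-algebra, then $K_0(A)$ is a cohomologically trivial $H$-module.
\end{corollary}

\begin{proof}
Apply Theorem \ref{thm:fact} to $H$. The class $\delta(\omega|_H)$ generates $H^4(H,\z)$, so multiplication by it is bijective on Tate cohomology. Thus $d_1d_0$ and $d_0d_1$ induce bijections. It follows that $d_0$ induces an isomorphism $\hat H^i(H,K_0(A))\to\hat H^{i+2}(H,K_1(A))$. The Tate cohomology of $H$ has period two, which gives the result.
\end{proof}

\end{document}
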